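\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\ot}{\otimes}
\newcommand{\oto}{\otimes_{R^{op}}}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
\newcommand{\cl}[2]{[\,#1\mid #2\,]}
\newcommand{\pr}[2]{\big\langle #1\,,\,#2\big\rangle}

\begin{document}
\title{\sc The Amitsur algebra and equivariant Hopf Galois extensions}
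\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Hassanzadeh and Rangipour
that an equivariant $\times$-Hopf Galois extension carries SAYD modules from
one $\times$-Hopf algebra to the other without changing the cyclic module.
The SAYD axioms and the isomorphism are both read off from a trace property
of the last face map on the Amitsur algebra of the extension.
\end{abstract}

\section*{Introduction}

Hopf cyclic cohomology originates in the work of Connes and Moscovici on
transverse index theory \cite{CM}. Its coefficients, the stable anti
Yetter-Drinfeld (SAYD) modules, were found in \cite{HKRS,JS}. Jara and
\c{S}tefan \cite{JS} proved that the relative cyclic homology of a Hopf Galois
extension $S\subseteq T$ is the Hopf cyclic homology of the coacting Hopf
algebra with coefficients in $T/[S,T]$. B\"ohm and \c{S}tefan \cite{BS}
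extended this to $\times$-Hopf algebras, and Hassanzadeh and Rangipour
\cite{HR} obtained an equivariant version with arbitrary coefficients.

Their result is the following. Suppose that $S\subseteq T$ is Galois for a
right $\times_R$-Hopf algebra $\Bc$, and that a left $\times_S$-Hopf algebra
$\Kc$ acts on $T$ by $\Bc$-colinear maps, making it a module algebra. Then for
every SAYD module $M$ over $\Kc$, the space $\Mt=M\ot_\Kc T$ is a SAYD module
over $\Bc$, and the iterated Galois map
\[
\omega_n:M\ot_\Kc T^{\ot_S(n+1)}\longrightarrow \Bc^{\ot_R n}\oto\Mt
\]
is an isomorphism of cyclic modules \cite[Theorems 3.3 and 3.5]{HR}. In
\cite{HR} the action on $\Mt$ is introduced by a formula. Separate computations
show that it is well defined, associative, anti Yetter-Drinfeld and stable, and
five more compare the operators of the two cyclic modules. They rest on lists
of identities for the two inverse Galois maps of $T$ and of $\Bc$, most of them
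quoted from \cite{BS}.

Our starting point is that the spaces $T^{\ot_S(n+1)}$ form a graded algebra,
the Amitsur algebra, and that the iterated Galois map is an \emph{algebra}
isomorphism from it to the smash product of $T$ with the tensor algebra of
$\Bc$. On this algebra the last face $\partial$ is a trace, twisted by $M$ and
by the cyclic operator. It follows that the pairing
$\pr{v}{y}=\partial\omega^{-1}(v\ot y)$ obeys three rules, each proved in a
line or two (Lemma \ref{rules}). With values in degree $0$ the pairing is the
action on $\Mt$, and the rules say that it is unital, associative and stable.
In degree $1$ they give the anti Yetter-Drinfeld condition. In degree $n$ they
identify the last face and the cyclic operator. The action is well defined by
construction, and the only properties of the inverse Galois maps that we assume
are their defining equations. Neither the theorem of \cite{JS} nor that of
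\cite{BS} is used.

The ingredients have precedents. Kaledin \cite{Ka} and Hassanzadeh, Khalkhali
and Shapiro \cite{HKS} treat coefficients as categorical traces. Shapiro
\cite{Sh} extends such a trace to bimodules, and identifies the cocyclic object
of an algebra with that of its Sweedler coring. Closest to our argument is the
work of Maszczyk and S\"utl\"u \cite{MS}. They derive the Jara-\c{S}tefan
isomorphism, and its extension to module coalgebras over an ordinary Hopf
algebra, from the fact that the Galois map is an isomorphism of corings; their
SAYD module is constructed in a separate step. Over a field, the Amitsur
algebra is the free product whose commutator quotient is used in cyclic
homology by Ginzburg and Schedler \cite{GS}. What we add is the derivation of
the SAYD structure and of the isomorphism together from the three rules, in the
full generality of \cite{HR}. It needs no categorical machinery and no
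intermediate cyclic module.

Section \ref{S1} contains an identity valid in all cyclic modules. Section
\ref{S2} recalls the objects that occur in the theorem and turns that identity
into the trace property. The proof is in Section \ref{S3}, where the result
appears as Theorems \ref{sayd} and \ref{iso}, followed by two examples.

We work over $\Cb$, but no flatness is used and any commutative ground ring
will do. Summation signs are omitted: coproducts are written
$b^{(1)}\ot b^{(2)}$, right coactions $y\ns{0}\ot y\ns{1}$, and left coactions
$m\ns{-1}\ot m\ns{0}$. We abbreviate $m\ot_\Kc x$ to $\cl{m}{x}$.

\tableofcontents

\section{Preliminaries on cyclic modules}\label{S1}

A cyclic module \cite{Lo} is a simplicial module $(C_n,\delta_i,\sigma_i)$ with
operators $\tau:C_n\to C_n$ such that, on $C_n$ and for $1\le i\le n$,
\begin{equation}\label{cyc}
\begin{gathered}
\delta_i\tau=\tau\delta_{i-1},\qquad \sigma_i\tau=\tau\sigma_{i-1},\\
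\delta_0\tau=\delta_n,\qquad \sigma_0\tau=\tau^2\sigma_n,\qquad
\tau^{n+1}=\Id .
\end{gathered}
\end{equation}
In every degree $n\geq1$ we write $\partial$ for the last face
$\delta_n:C_n\to C_{n-1}$.

\begin{lemma}\label{last}
If $p,q\ge0$ and $n=p+q\ge1$, then
$\partial\delta_q\tau^{q+1}=\tau^q\partial\delta_p$ on $C_{n+1}$.
\end{lemma}

\begin{proof}
We have
$\delta_n\delta_q\tau^{q+1}=\delta_n\tau^q\delta_{n+1}
=\tau^q\delta_p\delta_{n+1}=\tau^q\delta_n\delta_p$.
The first two equalities come from \eqref{cyc}, and the third is a simplicial
identity.
\end{proof}

\section{Cyclic modules of $\times$-Hopf algebras}\label{S2}

Apart from formula \eqref{trace}, this section only recalls what is needed to
state the theorem. The conventions are those of \cite{BS,HR}; for bialgebroids
see \cite{B,Sch}.

\subsection{Basics of $\times$-Hopf algebras}

Source and target maps are denoted by $\Fs$ and $\Ft$. A left module over a
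left $S$-bialgebroid $\Kc$ is an $S$-bimodule by $sxs'=\Fs(s)\Ft(s')\rt x$.
These modules form a monoidal category under $\ot_S$ with the diagonal action,
and its algebras are the left $\Kc$-module algebras. One calls $\Kc$ a left
$\times_S$-Hopf algebra if
$k\ot_{S^{op}}k'\mapsto k^{(1)}\ot_Sk^{(2)}k'$ is bijective. Then
$k^-\ot_{S^{op}}k^+$ is defined by
\begin{equation}\label{Kpm}
(k^-)^{(1)}\ot_S(k^-)^{(2)}k^+=k\ot_S1 .
\end{equation}

A right module over a right $R$-bialgebroid $\Bc$ is an $R$-bimodule by
$rvr'=v\lt\Ft(r)\Fs(r')$. These modules form a monoidal category under $\ot_R$
with the diagonal action. Its unit is $R$, with $r\lt b=\ve(\Fs(r)b)$. One
calls $\Bc$ a right $\times_R$-Hopf algebra if
$b'\oto b\mapsto b'b^{(1)}\ot_Rb^{(2)}$ is bijective. Then $b^-\oto b^+$ is
defined by
\begin{equation}\label{Bpm}
b^-(b^+)^{(1)}\ot_R(b^+)^{(2)}=1\ot_Rb .
\end{equation}

A right $\Bc$-comodule has, besides its right $R$-action, the left action
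$ry=y\ns{0}\,\ve(\Fs(r)y\ns{1})$. Colinear maps preserve both actions, and
\begin{equation}\label{comod}
\begin{split}
(ryr')\ns{0}\ot_R(ryr')\ns{1}&=y\ns{0}\ot_R\Fs(r)y\ns{1}\Fs(r'),\\
ry\ns{0}\ot_Ry\ns{1}&=y\ns{0}\ot_R\Ft(r)y\ns{1}.
\end{split}
\end{equation}
A right $\Bc$-comodule algebra is a comodule which is an $R$-ring for this
bimodule structure and whose coaction is unital and multiplicative.
Symmetrically, a left $\Kc$-comodule is an $S$-bimodule, with
$ms=\ve(m\ns{-1}\Fs(s))m\ns{0}$, and
\begin{equation}\label{tak}
m\ns{-1}\Ft(s)\ot_Sm\ns{0}=m\ns{-1}\ot_Sm\ns{0}s .
\end{equation}

\subsection{SAYD modules}

A right-left SAYD module over $\Kc$ is a right module and left comodule $M$
such that $sm=m\lt\Ft(s)$, $ms=m\lt\Fs(s)$, $m\ns{0}\lt m\ns{-1}=m$
(stability), and
\begin{equation}\label{aydK}
(m\lt k)\ns{-1}\ot_S(m\lt k)\ns{0}
=(k^{(2)})^+m\ns{-1}k^{(1)}\ot_Sm\ns{0}\lt(k^{(2)})^- .
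\end{equation}
By stability, for $x$ in any left $\Kc$-module,
\begin{equation}\label{stab}
\cl{m\ns{0}}{m\ns{-1}\rt x}=\cl{m}{x}.
\end{equation}
A left-right SAYD module over $\Bc$ is a left module and right comodule $N$
such that $yr=\Ft(r)\rt y$, $ry=\Fs(r)\rt y$, $y\ns{1}\rt y\ns{0}=y$
(stability), and
\begin{equation}\label{aydB}
(b\rt y)\ns{0}\ot_R(b\rt y)\ns{1}
=(b^{(1)})^+\rt y\ns{0}\ot_Rb^{(2)}y\ns{1}(b^{(1)})^- .
\end{equation}

\subsection{Cyclic modules with SAYD coefficients}\label{S23}

Let $T$ be a left $\Kc$-module algebra and $M$ a right-left SAYD module over
$\Kc$. Put $A_n=T^{\ot_S(n+1)}$. The \emph{Amitsur algebra} is the graded
algebra $A=\bigoplus_{n\ge0}A_n$ with product
\[
(t_0\ot\cdots\ot t_p)(t'_0\ot\cdots\ot t'_q)
=t_0\ot\cdots\ot t_pt'_0\ot\cdots\ot t'_q .
\]
The first cyclic module of the theorem is $C_n(T,M)=M\ot_\Kc A_n$. On
$\cl{m}{t_0\ot\cdots\ot t_n}$, the face $\delta_i$ with $i<n$ multiplies $t_i$
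and $t_{i+1}$, and the degeneracy $\sigma_i$ with $i\le n$ inserts $1$ after
$t_i$. In degree $0$, $\tau=\Id$. In degree $n\ge1$, $\delta_n=\delta_0\tau$
and
\[
\tau\cl{m}{x\ot_St}=\cl{m\ns{0}}{t\ot_Sm\ns{-1}\rt x},
\qquad x\in A_{n-1},\ t\in T .
\]
That these operators define a cyclic module is known, and is presupposed by the
theorem. We include the usual argument (cf.\ \cite{HR,HKS}) for completeness.

\begin{proposition}
$C_*(T,M)$ is a cyclic module. For $x\in A_p$ and $z\in A_q$ with $p+q\ge1$,
its last face has the trace property
\begin{equation}\label{trace}
\tau^q\,\partial\cl{m}{xz}=\partial\cl{m\ns{0}}{z\,(m\ns{-1}\rt x)} .
\end{equation}
\end{proposition}

\begin{proof}
For left $\Kc$-modules $X$ and $Z$ there is a natural map
\[
\rho_{X,Z}:\cl{m}{x\ot_Sz}\longmapsto\cl{m\ns{0}}{z\ot_Sm\ns{-1}\rt x}.
\]
Indeed, the right side makes sense because $sm=m\lt\Ft(s)$. It is $S$-balanced
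in $(x,z)$ by \eqref{tak}. It is $\Kc$-balanced because, by \eqref{aydK} and
\eqref{Kpm}, replacing $m$ by $m\lt k$ turns it into
$\cl{m\ns{0}}{k^{(2)}\rt z\ot_Sm\ns{-1}k^{(1)}\rt x}$.

By coassociativity, the $j$-th power of $\rho=\rho_{T,A_{n-1}}$ is the map of
this kind that moves the first $j$ factors to the end. Thus $\tau=\rho^n$, and
$\rho^{n+1}=\Id$ by \eqref{stab}. Hence $\tau=\rho^{-1}$, $\tau^{n+1}=\Id$, and
\begin{equation}\label{power}
\tau^{q+1}=\rho_{A_p,A_q}\quad\text{on }C_{p+q+1}(T,M).
\end{equation}
The remaining relations \eqref{cyc} now express the naturality of $\rho_{X,Z}$
with respect to the $\Kc$-linear maps $t\ot t'\mapsto tt'$ and
$t\mapsto t\ot1$. The simplicial relations without a last face hold because $T$
is associative and unital, and the others follow from them by \eqref{cyc}.

Finally, apply Lemma \ref{last} to $\cl{m}{x\ot_Sz}$. By \eqref{power} the
result is \eqref{trace}.
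\end{proof}

For the second cyclic module, let $V_n=\Bc^{\ot_Rn}$, with $V_0=R$, carry the
diagonal right action of $\Bc$. For a right $\Bc$-comodule $N$ put
$D_n(N)=V_n\oto N$, where $v\lt\Ft(r)\ot y=v\ot yr$. This is $N\ot_RV_n$ with
its two factors written in the opposite order. If $N$ is a SAYD module, the
operators on $D_n(N)$ are as follows. For $i<n$, the maps $\delta_i$ and
$\sigma_i$ apply $\ve$ and $\Delta$, respectively, to the $(i+1)$-st factor
$\Bc$. In degree $0$, $\tau=\Id$. For $v\in V_n$, $w\in V_{n-1}$ and $b\in\Bc$,
\begin{equation}\label{Dops}
\begin{split}
\sigma_n(v\oto y)&=(v\ot_R1_\Bc)\oto y,\\
\delta_n((w\ot_Rb)\oto y)&=w\lt b^-\oto b^+\rt y,\\
\tau((w\ot_Rb)\oto y)&=(y\ns{1}\ot_Rw)\lt b^-\oto b^+\rt y\ns{0}.
\end{split}
\end{equation}
We shall not need to know in advance that these satisfy the cyclic relations.

\section{The Amitsur algebra of an equivariant Hopf Galois extension}\label{S3}

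\begin{definition}[\cite{HR}]
Let $\Bc$ be a right $\times_R$-Hopf algebra, and $T$ a right $\Bc$-comodule
algebra with subalgebra of coinvariants $S$. Let the $S$-ring $T$ be a left
module algebra over a left $\times_S$-Hopf algebra $\Kc$. Then $S\subseteq T$
is a $\Kc$-equivariant $\Bc$-Galois extension if $\Kc$ acts by $\Bc$-comodule
maps and
\[
\can:T\ot_ST\longrightarrow T\ot_R\Bc,\qquad
t'\ot_St\longmapsto t't\ns{0}\ot_Rt\ns{1},
\]
is bijective.
\end{definition}

We fix such an extension and write $b\ns{-}\ot_Sb\ns{+}=\can^{-1}(1\ot_Rb)$.

The tensor algebra $V=\bigoplus_{n\geq0}V_n$ is a right $\Bc$-module algebra.
So we can form the usual smash product $T\ot_RV$, whose multiplication
\[
(t'\ot_Rv)(t\ot_Rw)=t't\ns{0}\ot_R(v\lt t\ns{1})\ot_Rw
\]
is well defined by \eqref{comod}. Its degree $0$ part is $T$, and we let $\Kc$
act on it through the factor $T$. The element $\xi=1_T\ot_R1_\Bc$ of degree $1$
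commutes with the coinvariants $S$. Therefore
\[
\alpha:A\longrightarrow T\ot_RV,\qquad
t_0\ot_S\cdots\ot_St_n\longmapsto t_0\,\xi\,t_1\,\xi\cdots\xi\,t_n,
\]
is a well defined map of graded algebras.

\begin{lemma}\label{smash}
The map $\alpha$ is bijective and $\Kc$-linear. Its inverse is
$t\ot_Rv\mapsto t\,\wh v$, where $\wh v=\alpha^{-1}(1\ot_Rv)$, and in $A$ one
has
\begin{enumerate}
\item[\rm a)] $\wh v\,\wh w=\wh{v\ot_Rw}$,
\item[\rm b)] $\wh v\,t=t\ns{0}\,\wh{v\lt t\ns{1}}$,
\item[\rm c)] $k\rt(t\,\wh v)=(k\rt t)\,\wh v$,
\item[\rm d)] $b\ns{-}\,\wh v\,b\ns{+}=\wh{v\lt b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha_0=\Id$. Since $\alpha(t\ot_Sx)=t\,\xi\,\alpha(x)$, the map
$\alpha_{n+1}$ is the composite
\[
T\ot_SA_n\xrightarrow{\ \Id\ot\alpha_n\ }T\ot_ST\ot_RV_n
\xrightarrow{\ \can\ot\Id\ }T\ot_R\Bc\ot_RV_n .
\]
The bijection $\can$ is $\Kc$-linear, because the coaction and the
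multiplication of $T$ are. The first claim follows by induction. Now a) and b)
restate the multiplication of the smash product, and c) restates
$\Kc$-linearity. By b), $t'\,\wh v\,t$ is the image of $\can(t'\ot_St)$ under
the map $a\ot_Rc\mapsto a\,\wh{v\lt c}$ on $T\ot_R\Bc$. This gives d).
\end{proof}

In degree $1$ we have $\wh b=b\ns{-}\ot_Sb\ns{+}$, and in particular
$\wh{1_\Bc}=1\ot_S1$.

\subsection{The functor and the isomorphism}

Let $M$ be a right-left SAYD module over $\Kc$. As $\Kc$ acts on $T$ by
comodule maps, $\Mt=M\ot_\Kc T=C_0(T,M)$ is a right $\Bc$-comodule by
\begin{equation}\label{coaction}
\cl{m}{t}\longmapsto\cl{m}{t\ns{0}}\ot_Rt\ns{1}.
\end{equation}
Applying $M\ot_\Kc-$ to $\alpha$ gives bijections
\begin{equation}\label{omega}
\omega:C_n(T,M)\longrightarrow D_n(\Mt),\qquad
\cl{m}{t\,\wh v}\longmapsto v\oto\cl{m}{t}.
\end{equation}
These are the maps $\omega_n$ of \cite{HR}. Indeed, multiplying out
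$t_0\xi\cdots\xi t_n$ shows that $\omega$ sends $\cl{m}{t_0\ot\cdots\ot t_n}$
to
\[
\Big(\bigotimes_{i=1}^n(t_i)\ns{i}\cdots(t_n)\ns{i}\Big)\oto
\cl{m}{t_0(t_1)\ns{0}\cdots(t_n)\ns{0}} .
\]

For $n\geq0$, $v\in V_{n+1}$ and $y=\cl{m}{t}\in\Mt$ we define
\[
\pr{v}{y}=\partial\,\omega^{-1}(v\oto y)=\partial\cl{m}{t\,\wh v}
\ \in\ C_n(T,M).
\]
For $n=0$ the pairing takes values in $\Mt$, and we write it as
\begin{equation}\label{action}
b\rt y=\pr{b}{y}=\cl{m\ns{0}}{b\ns{+}\big(m\ns{-1}\rt(tb\ns{-})\big)} .
\end{equation}
This is the formula of \cite{HR}. It is well defined, being given by
$\partial\omega^{-1}$.

\begin{lemma}\label{rules}
For $n\ge0$, $w\in V_n$, $v\in V_{n+1}$, $b\in\Bc$ and $y\in\Mt$,
\begin{enumerate}
\item[\rm i)] $\pr{w\ot_R1_\Bc}{y}=\omega^{-1}(w\oto y)$,
\item[\rm ii)] $\pr{v\lt b}{y}=\pr{v}{b\rt y}$,
\item[\rm iii)] $\tau\pr{w\ot_Rb}{y}=\pr{by\ns{1}\ot_Rw}{y\ns{0}}$.
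\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=\cl{m}{t}$; the letters a) to d) refer to Lemma \ref{smash}. By a), the
left side of i) is $\delta_{n+1}\sigma_n\cl{m}{t\,\wh w}=\cl{m}{t\,\wh w}$.
Next,
\begin{align*}
\pr{v\lt b}{y}&=\partial\cl{m}{tb\ns{-}\,\wh v\,b\ns{+}}\\
&=\partial\cl{m\ns{0}}{b\ns{+}\big(m\ns{-1}\rt(tb\ns{-})\big)\,\wh v}
=\pr{v}{b\rt y}.
\end{align*}
The first equality is d). The second is the trace property \eqref{trace} with
$z=b\ns{+}\in A_0$, together with c). Finally,
\begin{align*}
\tau\pr{w\ot_Rb}{y}&=\tau\partial\cl{m}{t\,\wh w\,\wh b}\\
&=\partial\cl{m\ns{0}}{\wh b\,(m\ns{-1}\rt t)\,\wh w}
=\pr{by\ns{1}\ot_Rw}{y\ns{0}}.
\end{align*}
The second equality is \eqref{trace} with $z=\wh b\in A_1$, together with c).
For the third, move $\wh b$ past $m\ns{-1}\rt t$ by b), and recall from
\eqref{stab} that $\cl{m\ns{0}}{m\ns{-1}\rt t}=y$.
\end{proof}

By \eqref{Bpm} we have $w\ot_Rb=(w\lt b^-\ot_R1_\Bc)\lt b^+$. Rules ii) and i)
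therefore give
\begin{equation}\label{phi}
\omega\pr{w\ot_Rb}{y}=w\lt b^-\oto b^+\rt y .
\end{equation}

\begin{theorem}[Hassanzadeh-Rangipour]\label{sayd}
Let $S\subseteq T$ be a $\Kc$-equivariant $\Bc$-Galois extension and $M$ a
right-left SAYD module over $\Kc$. Then \eqref{action} and \eqref{coaction}
make $\Mt=M\ot_\Kc T$ a left-right SAYD module over $\Bc$.
\end{theorem}

\begin{proof}
Take $n=0$ in Lemma \ref{rules}, so that $\tau=\Id$. Rule i) with $w=r$, rule
ii) with $v=b'$, and rule iii) with $w=1_R$, $b=1_\Bc$ read
\[
\Ft(r)\rt y=yr,\qquad (b'b)\rt y=b'\rt(b\rt y),\qquad y=y\ns{1}\rt y\ns{0}.
\]
So the action is unital, associative and stable, and it induces the right
$R$-action of the comodule. It also induces the left one. Indeed,
$\wh{\Fs(r)}=1\ot_Sr1_T$ by \eqref{comod}, so that
\[
\Fs(r)\rt\cl{m}{t}=\cl{m\ns{0}}{r(m\ns{-1}\rt t)}=r\,\cl{m}{t}.
\]
The last equality uses \eqref{stab} and the left $R$-linearity of the colinear
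maps $\cl{m'}{-}:T\to\Mt$, $m'\in M$.

Now take $n=1$. Rules iii), ii) and iii), in this order, give
\begin{align*}
\pr{(b\rt y)\ns{1}\ot_R1_\Bc}{(b\rt y)\ns{0}}
&=\tau\pr{1_\Bc\ot_R1_\Bc}{b\rt y}\\
&=\tau\pr{b^{(1)}\ot_Rb^{(2)}}{y}\\
&=\pr{b^{(2)}y\ns{1}\ot_Rb^{(1)}}{y\ns{0}} .
\end{align*}
Apply $\omega$, using i) on the left and \eqref{phi} on the right. The result
is
\[
(b\rt y)\ns{1}\oto(b\rt y)\ns{0}
=b^{(2)}y\ns{1}(b^{(1)})^-\oto(b^{(1)})^+\rt y\ns{0},
\]
which is the anti Yetter-Drinfeld condition \eqref{aydB}.
\end{proof}

\begin{proposition}
The assignment $M\mapsto\Mt$, $\phi\mapsto\phi\ot_\Kc\Id$ is a functor between
the two categories of SAYD modules, and $\omega$ is natural in $M$.
\end{proposition}

\begin{proof}
If $\phi$ is linear and colinear, then $\phi\ot_\Kc\Id$ commutes with
\eqref{coaction}, with $\omega$ and with $\partial$. Hence it commutes with the
action $\partial\omega^{-1}$.
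\end{proof}

\begin{theorem}[Hassanzadeh-Rangipour]\label{iso}
Under the hypotheses of Theorem \ref{sayd}, the map
$\omega:C_*(T,M)\to D_*(\Mt)$ is an isomorphism of cyclic modules.
\end{theorem}

\begin{proof}
We know that $\omega$ is bijective, and Lemma \ref{smash} a) gives
\[
\omega^{-1}\big((b_1\ot_R\cdots\ot_Rb_n)\oto\cl{m}{t}\big)
=\cl{m}{t\,\wh{b_1}\cdots\wh{b_n}} .
\]
Let $i<n$ and $b=b_{i+1}$. On this element $\delta_i$ and $\sigma_i$ replace
the factor $\wh b$ by
\[
b\ns{-}b\ns{+}=\wh{\ve(b)}\qquad\text{and}\qquad
b\ns{-}\ot_S1\ot_Sb\ns{+}=\wh{\Delta(b)},
\]
respectively. These two equalities are Lemma \ref{smash} d) for $v=1_R$ and
$v=1_\Bc\ot_R1_\Bc$. The degeneracy $\sigma_n$ appends the factor
$\wh{1_\Bc}$. Thus $\omega$ commutes with all these operators.

Formula \eqref{phi} says precisely that $\omega\partial\omega^{-1}$ is the last
face in \eqref{Dops}. For the cyclic operator in degree $n\geq1$, rules i) and
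iii) give
\[
\tau\omega^{-1}\big((w\ot_Rb)\oto y\big)
=\tau\pr{w\ot_Rb\ot_R1_\Bc}{y}
=\pr{y\ns{1}\ot_Rw\ot_Rb}{y\ns{0}} .
\]
By \eqref{phi}, $\omega$ sends this to
$(y\ns{1}\ot_Rw)\lt b^-\oto b^+\rt y\ns{0}$, as \eqref{Dops} requires.
\end{proof}

\subsection{Examples}

Every $\Bc$-Galois extension is equivariant for $\Kc=S\ot S^{op}$. Take $M=S$,
with action $s\lt(s_1\ot s_2)=s_2ss_1$ and coaction
$s\mapsto(s\ot1)\ot_S1$. Then $C_*(T,M)$ is the relative cyclic module of
$S\subseteq T$, and $\Mt=T/[S,T]$ carries the Miyashita-Ulbrich action
$b\rt t=b\ns{+}tb\ns{-}$. Theorems \ref{sayd} and \ref{iso} give the theorem of
\cite{BS}, and for $R=\Cb$ that of \cite{JS}.

To see the three rules concretely, specialize further to $R=S=\Cb$ and
$T=\Bc=\Cb G$ for a group $G$. Then $\wh g=g^{-1}\ot g$, and for
$y,g_0,\dots,g_n\in G$,
\[
\pr{g_0\ot\cdots\ot g_n}{y}
=g_n\,y\,g_0^{-1}\ot g_0g_1^{-1}\ot\cdots\ot g_{n-1}g_n^{-1}.
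\]
Rule i) is the case $g_n=1$. Rule ii) says that multiplying every $g_i$ on the
right by $g$ has the same effect as replacing $y$ by $gyg^{-1}$. Rule iii) says
that rotating the tensor amounts to replacing $(g_0,\dots,g_n)$ by
$(g_ny,g_0,\dots,g_{n-1})$.

\end{document}
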